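\documentclass[amsmath,amssymb,onecolumn]{revtex4}
\usepackage{bm}
\def\ii{{\mathrm{i}}}
\def\d{{\mathrm{d}}}
\def\e{{\mathrm{e}}}
\def\E{{\cal E}}
\def\Si{\operatorname{Si}}
\def\re{\operatorname{Re}}

\begin{document}
\title{Gradient modification of Newtonian gravity of arbitrary order\\ and the optimal approximation of nonlocal gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Modifications of Newtonian gravity with $n$ gradient terms are compared with nonlocal gravity of exponential type.
The rate of the best uniform approximation of the nonlocal potential and force is determined.
If all gradient lengths are real, so that the energy density is convex, the smallest error decreases geometrically with the exact ratio
$(2+\sqrt3)^{-1/\sqrt3}=0.4675\ldots$.
The truncation of the exponential operator, whose ratio is $1/2$, is therefore not optimal, although a relative change of order $1/n$ in its couplings makes the ratio optimal.
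If all Helmholtz lengths are real, the smallest error is of order $1/n$. For couplings of arbitrary sign the ratio is $1/3$.
In addition, the force is shown to be attractive in every convex theory, and a sharp bound for its excess over Newton's force is given.
\end{abstract}

\maketitle

\section{Introduction}

Torsion-balance experiments confirm the inverse-square law down to separations of about $50\,\mu$m \cite{Kapner,Lee}.
The law cannot be expected to hold at all smaller separations, since the Newtonian potential and force of a point mass diverge.
This motivates modifications of Newtonian gravity which act only below some small length.

One possibility is a local theory with finitely many higher derivatives.
Lazar \cite{Lazar} added the first and second gradients of the field strength, with two real length scales, to the Newtonian Lagrangian.
He obtained a finite potential and a force which vanishes at the origin.
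Pszota and V\'an \cite{PV} derived the same field equation from thermodynamics. There, the positivity of the couplings expresses the convexity of the energy density.
The removal of the singularities at any higher order is known from higher-derivative gravity \cite{Stelle,MPS,Giacchini,GP,BGPM}.
Another possibility is a nonlocal theory with the operator $\e^{-\ell^2\Delta}$, whose point-mass potential is given by the error function \cite{Biswas,Modesto}.
The attractive character of the force in a family of such theories was proved by Sangy et al.\ \cite{Sangy}.

The two approaches are related.
Lazar \cite{Lazar} identified a second gradient theory with complex conjugate Helmholtz lengths as a truncation of the exponential operator.
From a comparison of the curves, he concluded that it approximates the nonlocal theory well.
Boos and Carone \cite{BC1,BC2} reached the nonlocal theory as a limit of Lee--Wick theories with more and more poles.
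It is natural to ask how small the error of a theory with $n$ gradient terms can be, and whether truncation is the best choice.

In Fourier space, this question leads to the approximation of $\e^{-x}$ on $[0,\infty)$ by reciprocals of polynomials of degree $n$.
The Taylor polynomials of $\e^x$ give the geometric ratio $1/2$ \cite{CMV,Tulyakov}.
Sch\"onhage \cite{Schoenhage} proved that the best ratio for unrestricted polynomials is $1/3$.
If all zeros are real and negative, the error is of order $1/n$ \cite{Newman,NR} (see \cite{ER,ENR} for related problems).
A gradient theory with real length scales corresponds to none of these problems, but to polynomials with \emph{nonnegative coefficients}.
For this class we know of no earlier determination of the best ratio, and of no ratio below $1/2$.

The aim of this paper is to solve that problem, both in Fourier space and for the gravitational fields. The best ratio is found to be
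\begin{align}
\label{sigma}
\sigma=\big(2+\sqrt3\,\big)^{-1/\sqrt3}=0.4675\ldots\,.
\end{align}
We construct couplings which attain it and prove that no nonnegative couplings give a smaller ratio.
We also show that the three classical rates hold for the potential and for the force, with upper and lower bounds.
The lower bounds need a separate argument, because a small error of the fields does not in general imply a uniformly small error of their Fourier transforms.

The paper is organized as follows.
Sections~\ref{sec2} and \ref{sec3} introduce the theory of order $n$ and its Green function.
Section~\ref{sec4} treats the fields of a point mass.
In Section~\ref{sec5}, the main result is stated and the errors in position space and Fourier space are compared.
The ratio~\eqref{sigma} is derived in Section~\ref{sec6} and the other rates in Section~\ref{sec7}.
Section~\ref{sec8} contains the conclusions.

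\section{Gradient modification of Newtonian gravity of order $n$}
\label{sec2}

Let $\Phi$ be the gravitational potential, $\bm g=-\nabla\Phi$ the field strength and $\rho$ the mass density. We consider
\begin{align}
\label{Lag}
{\cal L}=\frac{1}{8\pi G}\sum_{j=0}^n c_j\,|\nabla^j\bm g|^2+\rho\,\Phi\,,\qquad c_0=1\,,
\end{align}
where $|\nabla^j\bm g|^2$ is the sum of the squares of all components of the $j$th gradient, and the couplings $c_j$ are real.
The Euler--Lagrange equation is
\begin{align}
\label{FE}
L(\Delta)\,\Delta\Phi=4\pi G\rho\,,\qquad L(\Delta)=P(-\Delta)\,,\qquad P(x)=\sum_{j=0}^n c_j\,x^j\,.
\end{align}
We assume that $P$ is not constant and that $P(x)>0$ for $x\ge0$. The operator is a product of Helmholtz operators,
\begin{align}
L(\Delta)=\prod_{j=1}^n\big(1-a_j^2\Delta\big)\,,
\end{align}
where the Helmholtz lengths $a_j$ may be complex or zero. Three cases are distinguished.
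\begin{itemize}
\item[(1)] {\it Real case} ${\cal R}_n$: all Helmholtz lengths $a_j$ are real.
\item[(2)] {\it Convex case} ${\cal C}_n$: all $c_j\ge0$, that is, $c_j=\ell_j^{2j}$ with real gradient lengths $\ell_j$.
This is the condition for \eqref{Lag} to be convex in $\bm g$ and its gradients. The $a_j$ may be complex.
\item[(3)] {\it General case} ${\cal G}_n$: the signs of the $c_j$ are not restricted.
\end{itemize}
We use these symbols for the corresponding sets of polynomials $P$, so that ${\cal R}_n\subset{\cal C}_n\subset{\cal G}_n$.
The theory of \cite{Lazar} is ${\cal C}_2$.

\section{Green function in gradient modification of order $n$}
\label{sec3}

The decaying Green function of $L(\Delta)\Delta$ follows by Fourier transformation. In the notation of \cite{Lazar}, it and its gradient are
\begin{align}
G^{L\Delta}=-\frac{f_0(R)}{4\pi R}\,,\qquad \nabla G^{L\Delta}=\frac{\bm R}{4\pi R^3}\,f_1(R)\,,
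\end{align}
with
\begin{align}
\label{f01}
f_0(R)=\frac2\pi\int_0^\infty\frac{\sin kR}{k\,P(k^2)}\,\d k\,,\qquad f_1=f_0-Rf_0'\,.
\end{align}
In the convex case, $1/P(k^2)$ decreases from $1$ to $0$. Hence $\d\nu=-\d[1/P(k^2)]$ is a probability measure on $k>0$, and integration by parts gives
\begin{align}
\label{mix}
f_i(R)=\int_0^\infty w_i(kR)\,\d\nu(k)\,,\qquad
w_0(s)=\frac2\pi\Si(s)\,,\qquad w_1(s)=\frac2\pi\big[\Si(s)-\sin s\big]\,,
\end{align}
where $\Si$ is the sine integral.

\section{Gravitational fields in gradient modification of order $n$}
\label{sec4}

\subsection{Fields of a point mass}

The potential of a point mass $M$ and the radial force on a second point mass $M'$ are
\begin{align}
\label{Phi}
\Phi&=-\frac{GM}{R}\,f_0(R)=-\frac{2GM}{\pi}\int_0^\infty\frac{j_0(kR)}{P(k^2)}\,\d k\,,\\
\label{F}
F&=-\frac{GMM'}{R^2}\,f_1(R)=-\frac{2GMM'}{\pi}\int_0^\infty\frac{k\,j_1(kR)}{P(k^2)}\,\d k\,,
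\end{align}
with the spherical Bessel functions $j_0$ and $j_1$, which satisfy $|j_0|,|j_1|\le1$.
The potential is finite at $R=0$, and the force vanishes there if the degree of $P$ is at least two. These properties are known \cite{MPS,Giacchini,GP}.

\subsection{Modified force law in the convex case}

In the general case the force can become repulsive, already for $n=2$ \cite{Sangy}. In the convex case, for every $n$ and every $R>0$,
\begin{align}
\label{univ}
0<f_0(R)\le w_0(\pi)\approx1.179\,,\qquad 0<f_1(R)\le w_1(s_1)\approx1.675\,,
\end{align}
where $s_1\approx4.493$ is the first positive root of $\tan s=s$.
The positivity of $f_1$ is the analogue of the result obtained in \cite{Sangy} for the form factors $\exp[(\ell k)^{2N}]$, also from a positive integral representation.

By Eq.~\eqref{mix}, it suffices to bound $w_0$ and $w_1$.
The sine integral is positive for $s>0$, takes its maximum at $\pi$, and satisfies $\Si(s)\ge\Si(2\pi)>1$ for $s\ge\pi$.
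Since $w_1'(s)=(2/\pi)\,s\,j_1(s)$, the function $w_1$ increases on $(0,s_1)$. It is therefore positive for all $s>0$.
Its further local maxima lie at roots $s>3\pi$ of $\tan s=s$, where $|\cos s|\le1/s$.
Integration by parts gives $|\Si(s)-\pi/2|\le|\cos s|/s+2/s^2$. At these maxima, therefore,
\begin{align}
\Si(s)-\sin s\le\frac\pi2+1+\frac{3}{s^2}<2.61\,,
\end{align}
whereas $\Si(s_1)-\sin s_1>2.63$. This proves \eqref{univ}.

Neither constant can be lowered. For $P(x)=1+(\ell^2x)^n$ and $n\to\infty$, the measure $\nu$ concentrates at $k=1/\ell$, so that $f_i(R)\to w_i(R/\ell)$.

\section{Nonlocal gravity of exponential type}
\label{sec5}

\subsection{Rates of approximation}

In the nonlocal theory, $L(\Delta)=\e^{-\ell^2\Delta}$. From now on we use units with $G=M=M'=\ell=1$.
Equations~\eqref{Phi} and \eqref{F} then hold with $\e^x$ in place of $P(x)$, and give
\begin{align}
\Phi_\infty=-\frac1R\operatorname{erf}\Big(\frac R2\Big)\,,\qquad F_\infty=-\Phi_\infty'\,.
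\end{align}
We measure the error of a gradient theory by
\begin{align}
\E(P)=\sup_{R>0}|\Phi-\Phi_\infty|\qquad\text{or}\qquad \E(P)=\sup_{R>0}|F-F_\infty|\,.
\end{align}
All statements below hold for each of the two choices.
By superposition, the upper bounds also apply to the fields of any mass distribution of unit total mass.
The letters $c$ and $C$ denote positive absolute constants whose values may change from line to line, and $n$ is larger than an absolute constant.
The truncated theory is given by $S_n(x)=\sum_{j=0}^n x^j/j!\in{\cal C}_n$.

The main result is that, in the convex case,
\begin{align}
\label{main}
\sigma^n\exp\big[-Cn^{1/3}(\ln n)^{2/3}\big]\ \le\ \inf_{P\in{\cal C}_n}\E(P)\ \le\ \sigma^n\exp\big[C\sqrt{n\ln n}\,\big]\,,
\end{align}
with $\sigma$ from Eq.~\eqref{sigma}. The upper bound is attained by couplings which satisfy
\begin{align}
\label{near}
|j!\,c_j-1|\le\frac1{n-1}\,,\qquad 0\le j\le n\,.
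\end{align}
For comparison, the real case, the truncated theory and the general case obey
\begin{align}
\label{rate-R}
c/n\ &\le\ \inf_{P\in{\cal R}_n}\E(P)\ \le\ C/n\,,\\
\label{rate-T}
n^{-16}\,2^{-n}\ &\le\ \E(S_n)\ \le\ Cn\,2^{-n}\,,\\
\label{rate-G}
n^{-17}\,3^{-n}\ &\le\ \inf_{P\in{\cal G}_n}\E(P)\ \le\ Cn\,3^{-n}\,.
\end{align}

The derivations use the two functions
\begin{align}
W(x)=\e^x-P(x)\,,\qquad \gamma(x)=\frac1{P(x)}-\e^{-x}=\frac{W(x)}{P(x)\,\e^x}\,,
\end{align}
and the following two estimates. In both, $X$ is a number with $n/2\le X\le2n$.

\subsection{From the operator to the fields}

{\it Estimate A. Let $P$ be a real polynomial of degree at most $n$ with $P(0)=1$, and suppose that
\begin{itemize}
\item[(i)] $|W(x)|\le\e^{2x-X}$ for $0\le x\le X-1$,
\item[(ii)] $P$ is nondecreasing for $x\ge X-1$,
\item[(iii)] $P(x)\ge\frac12(x/n)^n$ for $x\ge10n$.
\end{itemize}
Then $P\in{\cal G}_n$, $\sup_{x\ge0}|\gamma(x)|\le C\e^{-X}$ and $\E(P)\le Cn\,\e^{-X}$.}

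On $[0,X-1]$, condition (i) gives $P\ge\e^x/2$ and hence $|\gamma|\le2\e^{-X}$.
For $x\ge X-1$, condition (ii) shows that both $1/P$ and $\e^{-x}$ lie between $0$ and $2\e^{1-X}$. This proves the first two assertions.
Equations~\eqref{Phi} and \eqref{F} yield
\begin{align}
\label{L1}
\E(P)\le\frac2\pi\int_0^\infty(1+k)\,|\gamma(k^2)|\,\d k\,.
\end{align}
The range $k^2\le10n$ contributes at most $Cn\,\e^{-X}$. By (iii), the remaining range contributes at most
$\int_{10n}^\infty[2(n/x)^n+\e^{-x}]\,\d x\le C\e^{-2n}\le C\e^{-X}$.

\subsection{From the fields to the operator}

{\it Estimate B. If $P\in{\cal G}_n$ and $\E(P)\le n^{-15}\e^{-X}$, then}
\begin{align}
\label{B}
|W(x)|\le\e^{2x-X}\qquad\text{for }0\le x\le X\,.
\end{align}

Let $\phi(\bm k)$ be a radial Schwartz function and $\psi$ its inverse Fourier transform.
The Fourier transform of $\Delta(\Phi-\Phi_\infty)$ is $4\pi\gamma(k^2)$. Therefore
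\begin{align}
\int\gamma(k^2)\,\phi\,\d^3k=2\pi^2\int(\Phi-\Phi_\infty)\,\Delta\psi\,\d^3R=-2\pi^2\int\nabla(\Phi-\Phi_\infty)\cdot\nabla\psi\,\d^3R\,.
\end{align}
In three dimensions, the $L^1$ norm of a function is bounded by a constant times the $H^2$ norm of its Fourier transform, by the Cauchy--Schwarz inequality with weight $1+R^2$.
Applying this to $\Delta\psi$ and $\nabla\psi$, we obtain for either choice of $\E$
\begin{align}
\label{pair}
\Big|\int\gamma(k^2)\,\phi\,\d^3k\Big|\le C\,\E(P)\sum_{|\alpha|\le2}\big\|(1+k^2)\,\partial^\alpha\phi\big\|_{L^2}\,.
\end{align}

Put $\delta=n^{-3}$ and let $[a,a+\delta]\subset[0,X]$.
Choose $\phi=\beta((k^2-a)/\delta)$, where $\beta\ge0$ is a fixed nonzero smooth function with compact support in $(0,1)$.
On the support of $\phi$ we have $k^2\le2n$ and $|\partial^\alpha\phi|\le Cn^7$, so the sum in \eqref{pair} is at most $Cn^9$.
Moreover, $\int\phi\,\d^3k\ge c\,\delta^{3/2}=c\,n^{-9/2}$.
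By the mean value theorem for integrals, $[a,a+\delta]$ contains a point $x_*$ with
\begin{align}
|\gamma(x_*)|\le Cn^{27/2}\,\E(P)\le\e^{-X}/n\,.
\end{align}
Since $x_*\le X$, this implies $P(x_*)\le2\e^{x_*}$, and thus
\begin{align}
\label{net}
|W(x_*)|\le\frac2n\,\e^{2x_*-X}\,.
\end{align}

Now let $I=[a,a+1]\subset[0,X]$, and let $p$ be the Taylor polynomial of $W$ of degree $n$ about $a$. On $I$,
\begin{align}
|W-p|\le\frac{\e^{a+1}}{(n+1)!}\le\frac1n\,\e^{2a-X}\,.
\end{align}
Every point of $I$ lies within $\delta$ of a point of $I$ at which \eqref{net} holds.
Markov's inequality, $\max_I|p'|\le2n^2\max_I|p|$, then gives
\begin{align}
\max_I|p|\le\frac Cn\,\e^{2a-X}+\frac2n\max_I|p|\,.
\end{align}
Hence $|W|\le C\e^{2a-X}/n\le\e^{2x-X}$ on $I$. Such intervals cover $[0,X]$, and \eqref{B} follows.

\section{Approximation of nonlocal gravity in the convex case}
\label{sec6}

In this Section we derive \eqref{main} and \eqref{near}.
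The tools are the maximum principle and the discretization of a measure by zeros of a polynomial, both standard in potential theory \cite{ST}.

\subsection{Generating polynomial of the couplings}

Write $c_j=q_j/j!$ and define
\begin{align}
\label{K}
K(y)=1-(1-y)\sum_{j=0}^n q_j\,y^j=\sum_{i=1}^{n+1}\kappa_i\,y^i\,.
\end{align}
Then $K(0)=0$ and $K(1)=1$. Conversely, every real polynomial of degree at most $n+1$ with these two values arises in this way, with
\begin{align}
\label{qj}
q_j=1-\sum_{i=1}^j\kappa_i\,.
\end{align}
Termwise integration gives
\begin{align}
\label{Lap}
\int_0^\infty W(x)\,\e^{-\zeta x}\,\d x=\frac{K(1/\zeta)}{\zeta-1}\,,\qquad\re\zeta>1\,.
\end{align}
Estimates A and B involve the weight $\e^{2x}$, and hence the half-plane $\re\zeta\ge2$. The closure of its image under $y=1/\zeta$ is the disc
\begin{align}
\Omega=\big\{y:\ |y-\tfrac14|\le\tfrac14\big\}\,.
\end{align}
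We thus have to make $K$ small on $\Omega$ while keeping $q_j\ge0$.

The geometry is described by the M\"obius map
\begin{align}
b(y)=\frac{y-\tau}{1-\tau y}\,,\qquad\tau=2-\sqrt3\,.
\end{align}
It preserves the unit circle. Since $b(0)=-\tau$ and $b(1/2)=\tau$, it maps $\Omega$ onto the disc $|b|\le\tau$. Furthermore,
\begin{align}
\label{Poisson}
\frac{\d}{\d\theta}\arg b(\e^{\ii\theta})=\frac{1-\tau^2}{|\e^{\ii\theta}-\tau|^2}\le\frac{1+\tau}{1-\tau}=\sqrt3=b'(1)\,.
\end{align}
The constant \eqref{sigma} is $\sigma=\tau^{1/\sqrt3}$.

\subsection{Construction of the couplings}

Put
\begin{align}
l=\big\lceil\sqrt{n\ln n}\,\big\rceil\,,\qquad N=n-l\,,\qquad m=\big\lfloor N/\sqrt3\,\big\rfloor\,.
\end{align}
By \eqref{Poisson}, the function $\vartheta(\theta)=N\theta-m\arg b(\e^{\ii\theta})$ is strictly increasing, and its increment over a period is $2\pi(N-m)$.
The equation $y^N=b(y)^m$ therefore has exactly $N-m$ solutions $y_i=\e^{\ii\theta_i}$ on the unit circle.
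This set is invariant under complex conjugation, so that
\begin{align}
Q(y)=(y-\tau)^m\prod_{i=1}^{N-m}(y-y_i)
\end{align}
is a real monic polynomial of degree $N$.

We first estimate $Q$. For a smooth periodic function $f$, integration by parts gives
\begin{align}
\label{saw}
\Big|\sum_i f(\theta_i)-\frac1{2\pi}\int_0^{2\pi}f\,\d\vartheta\Big|
=\Big|\int_0^{2\pi}\Big(\Big\{\frac{\vartheta}{2\pi}\Big\}-\frac12\Big)f'\,\d\theta\Big|\le\frac12\int_0^{2\pi}|f'|\,\d\theta\,,
\end{align}
where $\{\cdot\}$ is the fractional part. Take $f(\theta)=\ln|y-\e^{\ii\theta}|$ with $|y|\ne1$.
Then the right-hand side is $\ln A(y)$, with $A(y)=(1+|y|)/|1-|y||$.
The derivative in \eqref{Poisson} is the Poisson kernel of the point $\tau$. Hence
\begin{align}
\frac1{2\pi}\int_0^{2\pi}f\,\d\vartheta=
\begin{cases}
N\ln|y|-m\ln|y-\tau|\,,&|y|>1\,,\\
-m\ln|1-\tau y|\,,&|y|<1\,.
\end{cases}
\end{align}
Adding $m\ln|y-\tau|$, we find
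\begin{align}
\label{Qout}
\frac1{A(y)}\le\frac{|Q(y)|}{|y|^N}&\le A(y)\,,&&|y|>1\,,\\
\label{Qin}
|Q(y)|&\le A(y)\,|b(y)|^m\,,&&|y|<1\,.
\end{align}

Next we remove the powers just below the leading one. Let $V$ be the quotient in the polynomial division of $y^n$ by $Q$. Then
\begin{align}
Q(y)\,V(y)=y^n+\sum_{j<N}r_j\,y^j
\end{align}
with real $r_j$. If $y^N/Q(y)=\sum_{i\ge0}t_i\,y^{-i}$ for $|y|>1$, then $V(y)=\sum_{i=0}^l t_i\,y^{l-i}$.
On the circle $|y|=1+1/n$ we have $A=2n+1$.
Equation~\eqref{Qout}, Cauchy's estimate and the maximum principle therefore give $|t_i|\le\e\,(2n+1)$ for $i\le l$, and $|Q|\le\e\,(2n+1)$ for $|y|\le1$.
Consequently, on the closed unit disc,
\begin{align}
\label{Vb}
|V|\le\e\,(2n+1)(l+1)\le n^2\,,\qquad|QV|\le\e^2(2n+1)^2(l+1)\le n^3\,.
\end{align}
In particular, $|r_j|\le n^3$.

Finally, we rescale with $\lambda=n^{-5/l}$ and set
\begin{align}
\label{K0}
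K_0(y)=\lambda^n\,Q(y/\lambda)\,V(y/\lambda)=y^n+\sum_{j<N}r_j\lambda^{n-j}y^j\,,\qquad K(y)=\frac{y\,K_0(y)}{K_0(1)}\,.
\end{align}
The lower coefficients of $K_0$ satisfy
\begin{align}
\sum_{j<N}|r_j|\,\lambda^{n-j}\le n^4\lambda^l=\frac1n\,.
\end{align}
Hence $K_0(1)\ge1-1/n$ and $\sum_{i\le n}|\kappa_i|\le1/(n-1)$.
The couplings defined by \eqref{qj} thus satisfy \eqref{near}. In particular, they are positive.

It remains to estimate the error. We have $0<1-\lambda\le5\ln n/l$, which tends to zero. For $y\in\Omega$, it follows that
$|y/\lambda|\le2/3$ and $|b(y/\lambda)|\le\tau\exp(C\ln n/l)$.
Equations~\eqref{Qin} and \eqref{Vb} give, on $\Omega$,
\begin{align}
\Big|\frac{K(y)}{y}\Big|\le Cn^2\,\tau^m\exp\Big(\frac{Cn\ln n}{l}\Big)\le\sigma^n\exp\big[C\sqrt{n\ln n}\,\big]=:\e^{-X}\,.
\end{align}
Inverting the Laplace transform \eqref{Lap} along $\zeta=2+\ii t$, we obtain for all $x\ge0$
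\begin{align}
|W(x)|\le\frac{\e^{2x-X}}{2\pi}\int_{-\infty}^\infty\frac{\d t}{|2+\ii t|\,|1+\ii t|}\le\e^{2x-X}\,.
\end{align}
This is condition (i) of Estimate A, and $n/2\le X\le2n$.
Conditions (ii) and (iii) hold because all $q_j\ge1/2$ and $n!\le n^n$. The upper bound in \eqref{main} follows.

\subsection{Optimality of the rate}

Let $P\in{\cal C}_n$, and suppose that \eqref{B} holds for some $X$ with $3n/4\le X\le n$. We show that
\begin{align}
\label{Xmax}
X\le n\ln\frac1\sigma+C_0\,n^{1/3}(\ln n)^{2/3}
\end{align}
with an absolute constant $C_0$.

By \eqref{B}, $P(X)\le2\e^X$. Since the coefficients are nonnegative, for $x\ge X$
\begin{align}
P(x)\le P(X)\Big(\frac xX\Big)^n\le2\exp\Big[X+\frac43(x-X)\Big]\,.
\end{align}
Splitting the integral at $X$, we get
\begin{align}
\int_0^\infty|W(x)|\,\e^{-2x}\,\d x\le(X+4)\,\e^{-X}=:\tau^m\,.
\end{align}
This defines a real number $m$ with $0<m\le n$. Let $H(y)=yK(y)$, which has degree at most $N:=n+2$.
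Equation~\eqref{Lap} and $|1-y|\le1$ on $\Omega$ imply
\begin{align}
|H(y)|\le\tau^m\qquad\text{on }\Omega\,.
\end{align}
Put $\mu=\max_{|y|=1}|H(y)|$, so that $\mu\ge H(1)=1$.
The function $\ln|H|-m\ln|b|$ is subharmonic between $\Omega$ and the unit circle, and it is at most $\ln\mu$ on both boundary circles.
We apply the maximum principle to this function, and also to $H(y)/y^N$ outside the unit circle:
\begin{align}
\label{Hin}
|H(y)|&\le\mu\,|b(y)|^m\,,&&|y|\le1\,,\quad y\notin\Omega\,,\\
\label{Hout}
|H(y)|&\le\mu\,|y|^N\,,&&|y|\ge1\,.
\end{align}

The positivity of the couplings forces $|H|$ to be almost maximal near $y=1$.
Let $S=\sum_jq_j\ge1$. Equation~\eqref{K} gives $\mu\le1+2S\le3S$.
If $S\le12n$, then $H(1)=1\ge\mu/(36n)$. If $S>12n$, take $y_0=\e^{-1/n}$. Then
\begin{align}
|K(y_0)|\ge(1-y_0)\,y_0^n\,S-1\ge\frac{S}{6n}-1\ge\frac S{12n}\,,
\end{align}
and $|H(y_0)|\ge\mu/(72n)$. In both cases, the subharmonic function $v(w)=\ln\big(|H(\e^w)|/\mu\big)$ satisfies
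\begin{align}
\label{vlow}
v(w_0)\ge-\ln(72n)\qquad\text{for }w_0=0\ \text{ or }\ w_0=-1/n\,.
\end{align}

Since $b(1/y)=1/b(y)$, the function $\ln b(\e^w)$ is odd. Hence $\ln b(\e^w)=\sqrt3\,w+{\cal O}(w^3)$ for $|w|\le1/2$.
Put $d=\sqrt3\,m-N$. For $|w|\le1/2$, the point $\e^w$ lies outside $\Omega$, and \eqref{Hin} and \eqref{Hout} combine to
\begin{align}
v(w)\le N\re w+d\,\min(\re w,0)+Cn|w|^3\,.
\end{align}
Suppose that $d>0$, and average over the circle $|w-w_0|=r$ with $r=(\ln n/n)^{1/3}$.
Because $w_0\le0$, the mean of $\re w$ is nonpositive and the mean of $\min(\re w,0)$ is at most $-r/\pi$.
The submean inequality and \eqref{vlow} give
\begin{align}
-\ln(72n)\le-\frac{d\,r}{\pi}+Cn\,r^3\,.
\end{align}
Thus $d\le Cn^{1/3}(\ln n)^{2/3}$, which is also true if $d\le0$.
Since $(X+4)\,\e^{-X}=\tau^m=\sigma^{N+d}$, we obtain \eqref{Xmax}.

Now let $X$ be the right-hand side of \eqref{Xmax} plus one.
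As $\ln(1/\sigma)=0.7603\ldots$, this number lies between $3n/4$ and $n$. Hence no $P\in{\cal C}_n$ satisfies \eqref{B}.
By Estimate B, $\E(P)>n^{-15}\e^{-X}$ for every $P\in{\cal C}_n$. This is the lower bound in \eqref{main}.

The same argument solves the problem in Fourier space.
If $\sup_{x\ge0}|\gamma|\le\e^{-X}/2$, then $P\le2\e^x$ on $[0,X]$, and \eqref{B} holds.
Together with the bound on $\gamma$ in Estimate A, this gives
\begin{align}
\label{Fourier}
\lim_{n\to\infty}\Big[\inf_{P\in{\cal C}_n}\ \sup_{x\ge0}\Big|\frac1{P(x)}-\e^{-x}\Big|\,\Big]^{1/n}=\big(2+\sqrt3\,\big)^{-1/\sqrt3}\,.
\end{align}

\section{Approximation of nonlocal gravity in the other cases}
\label{sec7}

\subsection{Real case}

For $P(x)=(1+x/n)^n$ with $n\ge4$, the inequality $n\ln(1+x/n)\ge x-x^2/(2n)$ gives
\begin{align}
0\le\gamma(x)\le\frac{x^2}{2n\,P(x)}\le\frac{x^2}{2n\,(1+x/4)^4}\,.
\end{align}
The upper bound in \eqref{rate-R} follows from \eqref{L1}.

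Conversely, let $P\in{\cal R}_n$ and $h=1/P$. Then $h(x)=\langle\e^{-Tx}\rangle$, where $T=\sum_ja_j^2\xi_j$ and the $\xi_j$ are independent exponential random variables of mean one.
Put $u=(1+T)^{-1/2}$ and $u_0=2^{-1/2}$. Equation~\eqref{pair} with $\phi=\e^{-k^2}$ and $\phi=k^2\e^{-k^2}$ gives
\begin{align}
|\langle u^3\rangle-u_0^3|+|\langle u^5\rangle-u_0^5|\le C\,\E(P)\,.
\end{align}
The identity
\begin{align}
3u^5-5u_0^2u^3+2u_0^5=(u-u_0)^2\big(3u^3+6u_0u^2+4u_0^2u+2u_0^3\big)
\end{align}
then implies $\langle(u-u_0)^2\rangle\le C\,\E(P)$. Since $\e^{-T}=\exp(1-u^{-2})$ is a Lipschitz function of $u\in(0,1]$, we obtain
\begin{align}
\label{var}
\big[h(2)-h(1)^2\big]+\big[h(1)-\e^{-1}\big]^2=\big\langle(\e^{-T}-\e^{-1})^2\big\rangle\le C\,\E(P)\,.
\end{align}
With $p_j=a_j^2/(1+a_j^2)$, we have $h(1)=\prod_j(1-p_j)\ge1-\sum_jp_j$ and
\begin{align}
\frac{h(2)}{h(1)^2}=\prod_j\frac1{1-p_j^2}\ge1+\sum_jp_j^2\ge1+\frac{[1-h(1)]^2}{n}\,.
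\end{align}
If $1/4\le h(1)\le1/2$, the first term in \eqref{var} is at least $1/(64n)$.
Otherwise the second term exceeds a positive constant, and the first is nonnegative. Thus $\E(P)\ge c/n$.

\subsection{Truncated exponential operator}

For $P=S_n$, we have $0\le W(x)=\sum_{j>n}x^j/j!\le2^{-n}\e^{2x}$.
Estimate A with $X=n\ln2$ gives the upper bound in \eqref{rate-T}.
At $x=(n+1)/2$, the first term of the sum and Stirling's formula give
\begin{align}
W(x)\,\e^{-2x}\ge2^{-n-1}\,\frac{(n+1)^{n+1}\e^{-n-1}}{(n+1)!}>\frac{2^{-n}}{n}\,.
\end{align}
Hence \eqref{B} fails for $X=n\ln2+\ln n$, and Estimate B gives the lower bound.

\subsection{General case}

Here we follow Sch\"onhage's idea of expanding in Laguerre polynomials $\mathsf L_j$ \cite{Schoenhage}.
These are orthonormal for the weight $\e^{-y}$ on $y\ge0$. They satisfy $\mathsf L_j(0)=1$ and $|\mathsf L_j(y)|\le\e^{y/2}$, and their zeros lie in $(0,4j)$ \cite{Szego}.
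Their generating function gives $\e^x=\frac43\sum_{j\ge0}(-1/3)^j\,\mathsf L_j(4x)$.
The partial sum $\Lambda_n$ of degree $n$ therefore satisfies
\begin{align}
\label{Lam}
|\e^x-\Lambda_n(x)|\le\tfrac23\,3^{-n}\e^{2x}\,,\qquad x\ge0\,.
\end{align}

Take $P=\Lambda_n+(-1/3)^{n+1}$. Then $P(0)=1$ and $|W|\le3^{-n}\e^{2x}$.
For $x\ge n$, every term of $\Lambda_n$ is positive and nondecreasing. For $x\ge10n$, the term of degree $n$ exceeds $x^n/n!$.
Estimate A applies with $X=n\ln3$ and gives the upper bound in \eqref{rate-G}.

For the lower bound, we use the following known fact \cite{ST}. If $p$ is a polynomial of degree at most $n'$, the maximum of $|p(x)|\,\e^{-2x}$ over $x\ge0$ is attained in $[0,n']$.
(To see this, write $x=n'(1+\cosh t)/2$ with $\re t\ge0$ and apply the maximum principle to $\ln|p|-n'\re(1+\e^{-t}+t)$. Then use $t\le\sinh t$ for $t\ge0$.)

Suppose that $P\in{\cal G}_n$ satisfies \eqref{B} with $X=n\ln3+2\ln n$.
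Put $n'=\lceil X/\ln3\rceil$, so that $n<n'\le X$, and let $p=\Lambda_{n'}-P$.
By \eqref{B} and \eqref{Lam}, $|p(x)|\le2\e^{2x-X}$ on $[0,n']$, and hence for all $x\ge0$.
Since $P(y/4)$ is orthogonal to $\mathsf L_{n+1}(y)$,
\begin{align}
\label{coef}
\frac43\,3^{-n-1}=\Big|\int_0^\infty p(y/4)\,\mathsf L_{n+1}(y)\,\e^{-y}\,\d y\Big|\le2\e^{-X}\int_0^\infty|\mathsf L_{n+1}(y)|\,\e^{-y/2}\,\d y\,.
\end{align}
By the Cauchy--Schwarz inequality, the last integral is at most the norm of $(1+y)\mathsf L_{n+1}$ in $L^2(\e^{-y}\d y)$.
The recurrence $y\mathsf L_j=-(j+1)\mathsf L_{j+1}+(2j+1)\mathsf L_j-j\mathsf L_{j-1}$ bounds this norm by $4n+7$.
Thus \eqref{coef} requires $4/9\le2(4n+7)/n^2$, which is false for large $n$.
Estimate B now gives the lower bound in \eqref{rate-G}.

\section{Conclusions}
\label{sec8}

The qualitative agreement between second gradient gravity and nonlocal gravity of exponential type found in \cite{Lazar} has been extended to sharp rates of approximation as the order grows.
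To reproduce the nonlocal potential or force with a uniform accuracy $\varepsilon\to0$, the required number of gradient terms is of order $1/\varepsilon$ if the Helmholtz lengths are real.
It is asymptotic to $\ln(1/\varepsilon)/\ln2$ for the truncated operator, and to $\ln(1/\varepsilon)/\ln3$ for the best couplings of arbitrary sign.
For the best theory with real gradient lengths, it is asymptotic to
\begin{align}
\frac{\sqrt3}{\ln(2+\sqrt3)}\,\ln\frac1\varepsilon\,.
\end{align}

Complex Helmholtz lengths are therefore necessary for geometric convergence, which gives a precise reason for the preference expressed in \cite{Lazar}.
Among the convex theories, truncation is not optimal: the couplings constructed in Section~\ref{sec6} reduce the error by an exponentially large factor, and their force is attractive at all distances.
Any ratio below $\sigma$ requires at least one negative coupling.

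The results on approximation concern the static theory and large $n$.
The subexponential factors in the two bounds of \eqref{main} do not coincide, and the best couplings at a fixed low order have not been determined.

\end{document}
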